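\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Optical RKKY Ferromagnetism of Quantum Dot Arrays at Finite Laser Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the optical RKKY interaction makes an array of charged quantum dots a saturated ferromagnet over a range of laser intensities that does not shrink with the number of dots or the volume of the host. The laser is tuned below every absorption threshold. The exchange between dots and carriers may have either sign, and is kept to all orders together with screened Coulomb forces and Pauli blocking. An effective spin Hamiltonian gives every low-lying level with a relative error proportional to the intensity, uniformly in the system size. We also show that Pauli blocking can make the coupling antiferromagnetic at large distance or at high intensity.
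\end{abstract}

\maketitle

A magnetic interaction that can be switched by light is of interest both for spin qubits and for the control of collective order. Piermarocchi, Chen, Sham, and Steel showed that a laser below the absorption edge couples the spins of two charged quantum dots through virtual electron-hole pairs \cite{pcss}. Working to second order in both the exchange and the Rabi energy, they found a ferromagnetic Heisenberg coupling, and suggested that light could magnetize an array. Piermarocchi and Quinteiro summed all orders in a separable exchange for two spins and one $1s$ exciton, and found sign changes between bound-exciton resonances \cite{pq}. The exchange constant itself, which can have either sign, was derived in Ref.~\cite{ramon}. Light-induced order of many spins was predicted in mean-field theory \cite{fr}. A related effect has been observed in moir\'e superlattices, where it is modeled by perturbation theory in the exchange \cite{wang,xiao}.

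In this paper we establish the ferromagnetic coupling for any number of dots, to all orders in the exchange, and at finite intensity, where the number of virtual pairs grows with the volume. Two standard methods do not reach this regime. Positivity arguments \cite{sigrist,miyao} need a sign rule, and we shall see that Pauli blocking produces couplings of both signs. Rigorous Schrieffer-Wolff theory \cite{bdl} controls the ground state energy up to an extensive error, which exceeds the spin-wave gap of a large array at any fixed intensity. We obtain instead an error bounded by the effective Hamiltonian itself. The result, Eq.~(\ref{main}), determines the total spin of the exact ground state and the low-lying spectrum.

Consider a host described by a box of arbitrary size in the lattice $\mathbb{Z}^d$, with lattice distance $|x-y|$ and $\hbar=1$. The operators $c^\dagger_{x\alpha}$ and $h^\dagger_{x\alpha}$ create electrons and heavy holes, the hole states $\pm3/2$ being labeled by a pseudospin $\uparrow,\downarrow$. There are $N\ge2$ dots at distinct sites $R_\ell$, each with a spin one-half $\mathbf{S}^\ell$. For linearly polarized light of Rabi energy $\Omega=2\lambda$, the Hamiltonian in the rotating frame is
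\begin{align}
H&=H_0+\lambda V,\qquad H_0=H_{\rm B}+\delta\, n+H_{\rm X},\label{H}\\
H_{\rm X}&=-j\sum_{\ell,x}g_\ell(x)\,\mathbf{S}^\ell\cdot\mathbf{s}_x,\\
V&=\sum_x\big(c^\dagger_{x\downarrow}h^\dagger_{x\uparrow}-c^\dagger_{x\uparrow}h^\dagger_{x\downarrow}\big)+\text{h.c.}
\end{align}
Here $n$ is half the number of carriers, $\delta$ is the on-site energy of a pair minus the photon energy, and $\mathbf{s}_x$ is the electron spin density. The exchange $j\neq0$ has either sign. Its profile obeys $0\le g_\ell\le1$ and $g_\ell(R_\ell)\ge g_0>0$, and vanishes beyond a distance $\xi$ from the dot.

The spin-independent part $H_{\rm B}$ contains nearest-neighbor hopping amplitudes $-t_e<0$ and $-t_h\le0$, and arbitrary bounded on-site potentials due to the dots or to disorder. It also contains a normal-ordered density-density interaction bounded by $u_0e^{-|x-y|/r_s}$. As in Ref.~\cite{pcss}, exchange involving the hole is neglected. Since $V$ creates singlets, $H$ is then invariant under joint rotations of all spins and pseudospins. It conserves charge, and all spectra refer to the neutral sector.

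We make two assumptions. The first is transparency,
\begin{equation}
H_0\ge\Delta\, n,\qquad\Delta>0.
\label{transp}
\end{equation}
It says that $k$ photons fall short of every $k$-pair state, bound or free, by at least $k\Delta$. It holds for all sizes once $\delta$ is large enough, because $H_{\rm B}+H_{\rm X}$ is bounded below by a fixed multiple of $-n$. We take $\Delta$ as the unit of energy.

The second assumption is that the array is connected. Two dots are called neighbors if their distance is at most $R_0$, and any two dots must be joined by a chain of at most $\kappa|R_\ell-R_m|$ neighbor steps. Finite clusters, chains, and planar or bulk arrays all qualify. With $P_{\ell m}=\frac12+2\,\mathbf{S}^\ell\cdot\mathbf{S}^m$ the exchange of two spins, we define the reference ferromagnet
\begin{equation}
L=\sum_{\text{neighbors}}(1-P_{\ell m}).
\end{equation}
Below, $C$ and $c$ denote positive constants that depend only on $d$, $t_e$, $t_h$, $\delta$, $u_0$, $r_s$, $\xi$, $g_0$, $R_0$, $\kappa$, and upper bounds on the potentials and on $|j|$. They do not depend on the volume, on $N$, or on how small $|j|$ is.

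Without light, the ground states are the carrier vacuum times an arbitrary spin state. Let $\Pi$ project on them, and let $|0\rangle$ be the vacuum with all dot spins up. At second order in $\lambda$ the spins feel the operator $-\lambda^2M$, with $M=\langle{\rm vac}|VH_0^{-1}V|{\rm vac}\rangle$. We first evaluate $M$ to all orders in the exchange and the Coulomb interaction.

Give the spin of the photoexcited electron the label $0$. Set $T_\ell=P_{0\ell}$ if $j>0$ and $T_\ell=1-P_{0\ell}$ if $j<0$. In both cases $-j\,\mathbf{S}^\ell\cdot\mathbf{s}=|j|(1-2T_\ell)/4$. On one-pair states, therefore,
\begin{equation}
\Theta-H_0=W+\frac{|j|}{2}\sum_\ell g_\ell(x_e)\,T_\ell ,
\label{split}
\end{equation}
where $x_e$ is the electron position and $W$ is spin independent. We choose a size-independent constant $\Theta$ so large that $W$ has nonnegative entries in the position basis and $0\le\Theta-H_0\le\Theta-1$. The series $H_0^{-1}=\sum_k(\Theta-H_0)^k/\Theta^{k+1}$ then converges. The two singlet vertices $V$ turn each term into a trace over spin $0$. Hence $M$ is a sum, with nonnegative weights, of operators ${\rm Tr}_0(T_{\ell_1}\cdots T_{\ell_k})$.

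Each such trace is a positive multiple of a permutation of the dot spins. For $j>0$ the product is a permutation of $N+1$ spins. The trace removes $0$ from its cycle, and gives a factor 2 if $0$ is fixed. For $j<0$ we use the fact that three spins one-half have no antisymmetric state. This gives $(1-P_{0\ell})(1-P_{0m}-P_{\ell m})=0$, or $T_\ell T_m=T_\ell P_{\ell m}$ for $\ell\ne m$. With $T_\ell^2=2T_\ell$ and ${\rm Tr}_0T_\ell=1$, reduction from the right yields
\begin{equation}
{\rm Tr}_0(T_{\ell_1}\cdots T_{\ell_k})=P_{\ell_1\ell_2}\cdots P_{\ell_{k-1}\ell_k},
\end{equation}
where $P_{\ell\ell}$ stands for 2. Thus $M=\sum_\pi w_\pi P_\pi$ with $w_\pi\ge0$, and $\sum_\pi w_\pi=\langle0|M|0\rangle$ is finite. Subtracting this constant and using $M=M^\dagger$, we find the spin Hamiltonian $\lambda^2K$, with
\begin{equation}
K=\frac12\sum_\pi w_\pi(1-P_\pi)^\dagger(1-P_\pi)\;\ge\;c\,j^2L .
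\label{K}
\end{equation}
To obtain the inequality, consider neighbors at distance $b\le R_0$ and keep one process. The pair is created at $R_\ell$, and the electron exchanges there, hops to $R_m$, exchanges, and returns. This contributes at least $(jg_0/2)^2t_e^{2b}/\Theta^{2b+3}$ to $w_{(\ell m)}$.

For two dots, Eq.~(\ref{K}) has the form $-2J_{12}\,\mathbf{S}^1\cdot\mathbf{S}^2$ plus a constant, with $J_{12}=\lambda^2w_{(12)}>0$. Its lowest order in $j$ is the lattice version of the coupling of Ref.~\cite{pcss}. For our local exchange, no sign change can occur below the lowest resonance. The mechanism is akin to that of the one-electron Kondo lattice \cite{sigrist} and of permutation expansions for quantum magnets \cite{toth}.

This positivity does not survive when several pairs are present. Take free carriers with $t_e=t_h=t$, no potentials, and contact exchange. Let the orbitals $\varphi_k$ be real, with energies $\epsilon_k$ that include $\delta/2$. At $j=0$ the laser creates quasiparticles of energy $\mathcal{E}_k=(\epsilon_k^2+\lambda^2)^{1/2}$ and electron occupations $n_k=(1-\epsilon_k/\mathcal{E}_k)/2$. Put $z_k=\varphi_k(R_1)\varphi_k(R_2)$. At order $j^2$ and for any $\lambda$, the coupling is of the Bloembergen-Rowland type \cite{br},
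\begin{align}
J_{12}&=\frac{j^2}{2}\sum_{k,k'}z_kz_{k'}\frac{(1-n_k)n_{k'}}{\mathcal{E}_k+\mathcal{E}_{k'}}=-\frac{j^2}{8\pi}\int G^2d\omega,\nonumber\\
G&=\sum_kz_k\frac{i\omega+\epsilon_k}{\omega^2+\mathcal{E}_k^2}.
\label{bubble}
\end{align}
For a two-site host, $\epsilon_k=\delta/2\mp t$. To first order in $t$, and with $\epsilon=\delta/2$, we have $G=t[(\epsilon+i\omega)^2-\lambda^2]/(\omega^2+\epsilon^2+\lambda^2)^2$. Integration gives
\begin{equation}
J_{12}=\frac{j^2t^2\,\Omega^2(3\delta^2-2\Omega^2)}{4(\delta^2+\Omega^2)^{7/2}}+O(j^2t^4).
\label{flip}
\end{equation}
For $\Omega>\sqrt{3/2}\,\delta$ and small $t$ and $j$, the ground state is a singlet although the system is transparent. Some restriction on the intensity is therefore unavoidable.

At large distance even a weak laser reverses the sign. On an infinite chain with $\epsilon_k=\delta/2-2t\cos k$ and $\delta>4t$, let $R=|R_1-R_2|$ and $\nu=(\omega^2+\lambda^2)^{1/2}$. Then $G={\rm Re}\,\gamma-i(\omega/\nu)\,{\rm Im}\,\gamma$, where
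\begin{equation}
\gamma=\frac{e^{-qR}}{2t\sinh q},\qquad 2t\cosh q=\frac\delta2+i\nu ,
\end{equation}
with ${\rm Re}\,q>0$ and $0<{\rm Im}\,q<\pi/2$. It follows that
\begin{equation}
2\!\int\! G^2\ge\int\!|\gamma|^2-\Big|\!\int\!\gamma^2\Big|-2\!\int\!\frac{\omega^2}{\nu^2}|\gamma|^2 .
\end{equation}
The derivative $dq/d\nu=i/(2t\sinh q)$ has positive real and imaginary parts. So ${\rm Re}\,q$ is smallest at $\omega=0$, where $q=q_0+q_2\omega^2+\cdots$ with $0<{\rm Re}\,q_2<|q_2|$. Laplace's method gives the three integrals, in units of $|\gamma(\omega=0)|^2\sqrt{\pi/2R}$, as $({\rm Re}\,q_2)^{-1/2}$, $|q_2|^{-1/2}$, and $O(1/R)$. The first dominates. Hence \emph{for every $\lambda>0$ the coupling (\ref{bubble}) is antiferromagnetic at all sufficiently large $R$}. Optical modification of indirect exchange is known in other driven systems \cite{tse}. Here it means that the array can be frustrated at any nonzero intensity.

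Our main result is that the ferromagnet is nevertheless stable. \emph{There is a constant $\lambda_0>0$, independent of $N$ and of the volume, with the following property. For $0\le\lambda\le\lambda_0$ there are a rotation-invariant, charge-conserving unitary $U$ and a number $E$ such that}
\begin{equation}
\pm\big(U^\dagger HU-E-H_0-\lambda^2K\big)\le C\big(\lambda H_0+\lambda^4K\big).
\label{main}
\end{equation}
More generally, there are $\lambda$-independent spin operators $K_k$, with $K_1=K$ and $\pm K_k\le C_kK$, such that for every $p\ge1$
\begin{multline}
\pm\Big(U^\dagger HU-E-H_0-\sum_{k=1}^p\lambda^{2k}K_k\Big)\\
\le C_p\big(\lambda H_0+\lambda^{2p+2}K\big).
\label{allorders}
\end{multline}
The proof uses quasi-adiabatic continuation \cite{hw} and the filtering and bootstrap devised for gapped phases \cite{bhm,mz}. The additional point is that rotation invariance allows the errors to be bounded by the gapless operator $L$.

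We begin with locality estimates of a standard kind \cite{bdf,nsy}. The operators to be estimated are even in the fermion fields. Let $B(x,r)$ be the ball of radius $r$ about $x$, and let $\mathbb{E}_rA$ be the normalized partial trace of $A$ over the sites outside it. This map is an average of $u^\dagger Au$ over unitaries $u$ supported outside the ball \cite{nsy}. It does not increase norms, and it commutes with spin rotations. Define
\begin{equation}
\|A\|_{x,m}=\|A\|+\sup_{r\ge0}(1+r)^m\|A-\mathbb{E}_rA\| .
\end{equation}
We call a family $A_x(\lambda,j)$ quasilocal if, for every $m$, this norm is bounded by a size-independent constant for $A_x$ and for each of its derivatives in $\lambda$ and $j$. Here $|\lambda|\le1$ and $j$ is bounded.

The external input is the Lieb-Robinson bound, Theorem 3.1 of Ref.~\cite{nsy}, whose proof is unchanged by the dot spins. Let a Hamiltonian $\sum_Z\Phi(Z)$, possibly time dependent, have even terms supported on sets $Z$. Suppose that $\sum_{Z\ni x,y}\|\Phi(Z)\|\le CF(|x-y|)$, where $F(r)=e^{-ar}(1+r)^{-\eta}$, $a\ge0$, and $\eta>d$. Then, for $A$ even and $A,A'$ supported on disjoint sets $X,Y$,
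\begin{equation}
\|[A(t),A']\|\le Ce^{v|t|}\|A\|\|A'\|\!\!\sum_{x\in X,\,y\in Y}\!\!F(|x-y|),
\label{LR}
\end{equation}
with size-independent $C$ and $v$.

With $m\ge1$ and $m'=m+d+2$, we need the two estimates
\begin{align}
\Big\|\sum_y[A'_y,A]\Big\|_{x,m}&\le C_m\|A\|_{x,m'}\max_y\|A'_y\|_{y,m'},\label{comm}\\
\|A(t)\|_{x,m}&\le C_m(1+|t|)^m\|A\|_{x,m'}.\label{evol}
\end{align}
The second holds for all $t$ under the evolution generated by $H$. It holds for $|t|\le1$ under the evolution generated by the sum of any Hermitian quasilocal family.

To prove them, split each operator into shells $(\mathbb{E}_r-\mathbb{E}_{r-1})A$, with $\mathbb{E}_{-1}=0$. These have norm at most $C(1+r)^{-m'}\|A\|_{x,m'}$. Shells of radii $r$ about $x$ and $s$ about $y$ overlap for $O((1+r+s)^d)$ sites $y$, and their commutator is supported in $B(x,r+2s)$. Summing over $r$ and $s$ gives Eq.~(\ref{comm}). Next, $H$ satisfies the hypothesis of Eq.~(\ref{LR}) for every $\eta$ with $a=1/(2r_s)$, and the shells of a quasilocal family satisfy it for every $\eta$ with $a=0$. Take $\eta=m+d$. For $A$ supported in $B(x,r)$ and $s\ge2r$, averaging Eq.~(\ref{LR}) gives
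\[
\|A(t)-\mathbb{E}_sA(t)\|\le C\|A\|\frac{(1+r)^d}{(1+s)^m}e^{v|t|-as/2}.
\]
If $s<2r$, or if $a>0$ and $s<2v|t|/a$, we use the bound $2\|A\|$ instead. Thus $\|A(t)\|_{x,m}\le C(1+|t|)^m(1+r)^{m+d}\|A\|$, and summing over shells gives Eq.~(\ref{evol}).

By Duhamel's formula, differentiating an evolution with respect to a parameter inserts one time integral and one commutator with the derivative of the generator. Equations (\ref{comm}) and (\ref{evol}) therefore control all derivatives. Both kinds of evolution preserve quasilocality, with constants that grow at most polynomially in $t$.

We now turn locality into operator inequalities. Let the $A_x$ be Hermitian, with $\|A_x\|_{x,m}\le\zeta$ for $m=3d+5$. If $A_x\Pi=0$ for all $x$, then
\begin{equation}
\pm\sum_xA_x\le C\zeta\, n .
\label{formA}
\end{equation}
If instead each $A_x$ is rotation invariant and $A_x|0\rangle=0$, then
\begin{equation}
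\pm\sum_xA_x\le C\zeta\,(n+L).
\label{formB}
\end{equation}

For the proof, fix $x$ and write $A=A_x$. In the first case let $p_r$ project on states with no carriers in $B(x,r)$. In the second case require also that the dot spins in the ball be totally symmetric. In both cases $Ap_\infty=0$, in the second because rotations of $|0\rangle$ span the range of $p_\infty$. Moreover,
\begin{equation}
\|(\mathbb{E}_rA)p_r\|=\|(\mathbb{E}_rA)p_\infty\|\le\|A-\mathbb{E}_rA\| .
\end{equation}
In the first case the equality holds because the vacuum is a product state. In the second, the range of $p_r$ within the ball is a single irreducible multiplet. Schur's lemma then makes $p_r(\mathbb{E}_rA)^2p_r$ a multiple of $p_r$, and $p_\infty\le p_r$ gives the equality. Hence $\|Ap_r\|\le2\zeta(1+r)^{-m}$.

The projectors $Q_0=1-p_0$ and $Q_r=p_{r-1}-p_r$ add up to $1-p_\infty$. They obey $\|Q_rAQ_s\|\le C\zeta[(1+r)(1+s)]^{-m/2}$. The Cauchy-Schwarz inequality and $Q_r\le1-p_r$ give
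\begin{equation}
\pm A\le C\zeta\sum_r(1+r)^{2-m}(1-p_r).
\label{CS}
\end{equation}
In the first case $1-p_r$ is bounded by the number of carriers in the ball, and summing over $x$ proves Eq.~(\ref{formA}).

In the second case we add $\sum(1-P_{\ell\ell'})$ over all pairs of dots in the ball. This sum equals $S_{\max}(S_{\max}+1)-S(S+1)$, with $S$ their total spin, and so exceeds 1 outside the symmetric multiplet. Two dots in the ball are joined by a chain of $b\le2\kappa r$ bonds. Their exchange is a product of bond exchanges in which each bond occurs at most twice. The triangle inequality and $(1-P)^2=2(1-P)$ then give $1-P_{\ell\ell'}\le4b\sum_{\rm chain}(1-P)$. Counting pairs and centers, we find $\sum_x(1-p_r)\le C(1+r)^{3d+1}(n+L)$. Equation (\ref{CS}) now proves Eq.~(\ref{formB}).

We can now construct $U$. Let $f(t)$ be a real even function whose Fourier transform is smooth, equals 1 at zero frequency, and vanishes for $|\omega|\ge1/2$. With $A(t)=e^{iHt}Ae^{-iHt}$, define
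\begin{gather}
\bar A=\int\! dt\,f(t)A(t),\qquad D=\int\! dt\,f(t)\!\int_0^t\! ds\,V(s),\nonumber\\
\partial_\lambda U=iDU,\qquad U(0)=1 .
\end{gather}
Between eigenstates of $H$ with $|E_a-E_b|\ge1/2$, one has $\bar A_{ab}=0$ and $iD_{ab}=V_{ab}/(E_b-E_a)$. The latter is the first-order change of the eigenvectors. Suppose that a group of levels in a symmetry sector stays separated from the rest of that sector by at least $1/2$. Then $U$ transports its spectral projector, and $\bar A$ commutes with this projector whenever $A$ preserves the sector.

Write $H=\sum_xH_x$, assigning each term of Eq.~(\ref{H}) to a site in its support, so that each $H_x$ is Hermitian, rotation invariant, and charge conserving. Put
\begin{equation}
a_x=U^\dagger\bar H_xU-\langle0|U^\dagger\bar H_xU|0\rangle .
\end{equation}
All moments of $|f|$ are finite. Hence the $\bar H_x$ and the local terms of $D$ are quasilocal, and so are the $a_x$. No gap is needed for this. Since $\bar H=H$, we have $\sum_xa_x=U^\dagger HU-E$ with $E=\langle0|U^\dagger HU|0\rangle$. At $\lambda=0$ the sum is $H_0$.

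The first step is to show that
\begin{equation}
a_x|0\rangle=0\qquad(0\le\lambda\le\lambda_0).
\label{kill}
\end{equation}
Consider the neutral sector with total $S_z=N/2$. Its only state without carriers is $|0\rangle$. Every reversed dot spin must be compensated by carrier spins, so there are at most $n$ of them, and $L\le Cn$ in this sector. At $\lambda=0$ its gap is at least 1.

Suppose that the gap stays at least $1/2$ on $[0,\lambda]$. Then $U|0\rangle$ is the ground state of the sector, and Eq.~(\ref{kill}) holds on this interval. Applying Eq.~(\ref{formB}) to $a_x(\lambda)-a_x(0)$, with $\zeta=C\lambda$, gives $U^\dagger HU-E\ge(1-C\lambda)n$ in the sector. For $\lambda\le\lambda_0=\min\{1,1/(4C)\}$ the gap is therefore at least $3/4$. By continuity it never falls to $1/2$ on $[0,\lambda_0]$, which proves Eq.~(\ref{kill}).

The same conclusion holds with $j$ replaced by $sj$, $0\le s\le1$. Indeed, averaging Eq.~(\ref{transp}) over rotations of the dot spins alone gives transparency at $j=0$, and the intermediate values follow by convexity.

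The second step extracts a factor $j^2$. Write
\begin{align}
a_x&=a'_x+j^2b_x,\nonumber\\
b_x&=\int_0^1\!ds\,(1-s)\,(\partial_j^2a_x)(\lambda,sj),
\end{align}
where $a'_x$ contains the terms of order $j^0$ and $j^1$. By Eq.~(\ref{kill}), both of these terms and $b_x$ annihilate $|0\rangle$. We claim that $a'_x\Pi=0$.

The term of order $j^0$ acts only on carriers, so it annihilates the vacuum for every spin state. The term of order $j^1$ contains one insertion of $H_{\rm X}$. It thus has the form $y+\sum_\ell\mathbf{S}^\ell\cdot\mathbf{Y}^\ell$, with $y$ a number and $\mathbf{Y}^\ell$ vector operators of the carriers. Apply it to $|0\rangle$ and take the component with spin $\ell$ reversed. This gives $Y^\ell_+|{\rm vac}\rangle=0$. Since the vacuum is rotation invariant, all components of $\mathbf{Y}^\ell$ annihilate it, and then $y=0$. The claim follows.

The third step is an expansion in $\lambda$,
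\begin{equation}
b_x(\lambda)-b_x(0)=\sum_{k=1}^{2p+1}\lambda^kb_x^{(k)}+\lambda^{2p+2}r_x .
\end{equation}
The coefficients and the remainder are Hermitian and rotation invariant, annihilate $|0\rangle$, and have uniformly bounded norms $\|\cdot\|_{x,m}$. In any fixed system, the lowest $2^N$ levels are separated from the others by more than $1/2$ on some interval of $\lambda$ around zero. There $a_x$ commutes with $\Pi$. The interval may depend on the size, but it suffices to show that every Taylor coefficient $b_x^{(k)}$ commutes with $\Pi$.

Let $\beta_x^{(k)}=\langle{\rm vac}|b_x^{(k)}|{\rm vac}\rangle$, an operator on the dot spins. Then $(b_x^{(k)}-\beta_x^{(k)})\Pi=0$. Taking the vacuum expectation does not increase norms or supports, so $\|\beta_x^{(k)}\|_{x,m}\le2\|b_x^{(k)}\|_{x,m}$. Conjugation by $i^{2n}$ reverses the sign of $\lambda$ and fixes the vacuum, so $\beta_x^{(k)}=0$ for odd $k$. We define $K_k=j^2\sum_x\beta_x^{(2k)}$. The vacuum expectation of Eq.~(\ref{formB}) gives
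\begin{equation}
\pm K_k\le C_kj^2L .
\label{Kk}
\end{equation}

Because $a'_x\Pi=0$, $K_1$ is the $\lambda^2$ coefficient of $\langle{\rm vac}|U^\dagger HU-E|{\rm vac}\rangle$. At $\lambda=0$ we have $H_0\Pi=0$ and $iD\Pi=-H_0^{-1}V\Pi$. The $\lambda^2$ coefficient of $\Pi U^\dagger HU\Pi$ is thus
\[
\Pi\big(DH_0D+iVD-iDV\big)\Pi=-M\,\Pi .
\]
Hence $K_1=K$.

The operator in parentheses on the left side of Eq.~(\ref{allorders}) is now the sum over $x$ of
\[
a'_x(\lambda)-a'_x(0)+j^2\!\sum_{k=1}^{2p+1}\!\lambda^k\big(b_x^{(k)}-\beta_x^{(k)}\big)+j^2\lambda^{2p+2}r_x .
\]
Everything except the last term annihilates $\Pi$, and Eq.~(\ref{formA}) bounds its sum by $C_p\lambda n$. Equation (\ref{formB}) bounds the sum of the last terms by $C_pj^2\lambda^{2p+2}(n+L)$. Finally, $n\le H_0$ by Eq.~(\ref{transp}) and $j^2L\le K/c$ by Eq.~(\ref{K}). This proves Eqs.~(\ref{main}) and (\ref{allorders}).

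To draw the consequences, reduce $\lambda_0$ so that $C\lambda_0\le1/2$ in Eq.~(\ref{main}). Then $U^\dagger HU-E$ lies between two positive multiples of $H_0+\lambda^2K$. For $\lambda>0$, the kernel of this operator is the vacuum times the totally symmetric spin states. \emph{The exact ground state therefore has total spin $N/2$, and is unique apart from its $(N+1)$-fold spin degeneracy.}

The dots themselves carry this magnetization. The vector $U^\dagger(\frac12-S^\ell_z)U|0\rangle$ vanishes at $\lambda=0$ and at $j=0$, and its mixed derivative is bounded. Its norm is thus at most $C\lambda|j|$. In the ground state $U|0\rangle$ we obtain
\begin{equation}
\langle S^\ell_z\rangle\ge\tfrac12-C\lambda^2j^2,\quad
\langle\mathbf{S}^\ell\cdot\mathbf{S}^m\rangle\ge\tfrac14-2C\lambda^2j^2 .
\end{equation}
The second bound follows from the first because two up spins have no singlet component. It holds at every distance and throughout the multiplet.

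For the excitations, let $E_i$ and $e_i$ be the eigenvalues of $H-E$ and of the spin operator $\lambda^2K$, in increasing order. The upper and lower bounds on $U^\dagger HU-E$ in Eq.~(\ref{main}) commute with $\Pi$. They equal $(1\pm C\lambda^2)\lambda^2K$ on its range, and are at least $1/2$ on its complement. The min-max principle gives, with $\Delta$ restored,
\begin{equation}
|E_i-e_i|\le C\Big(\frac{\Omega}{\Delta}\Big)^2e_i\qquad\text{whenever } e_i\le\frac\Delta2 .
\label{levels}
\end{equation}
The same holds within each sector of total spin. The accuracy does not deteriorate for long spin waves, even though their energy is far below the light shift of the whole sample.

For two dots, Eq.~(\ref{levels}) shows that the singlet-triplet splitting, which sets the speed of an exchange gate, is $2J_{12}[1+O(\Omega^2/\Delta^2)]$ in a host of any volume. For an array, Eqs.~(\ref{K}) and (\ref{Kk}) give $cj^2L\le K\le Cj^2L$. The gap of $L$ equals the lowest nonzero eigenvalue $\mu$ of the Laplacian of the neighbor graph \cite{clr}. For small $\lambda_0$, the exact gap above the ground multiplet therefore lies between $c\lambda^2j^2\mu$ and $C\lambda^2j^2\mu$. In a regular array it scales as the inverse square of the linear size.

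These statements concern the rotating-frame Hamiltonian of a lattice model with screened interactions and rotation-invariant exchange. We have not evaluated $\lambda_0$, which depends on the dot spacing and the band parameters. Radiative decay, pulsed excitation, and order at positive temperature are not treated.

In conclusion, we have shown that the optical RKKY ferromagnet exists beyond perturbation theory, in arrays of any size. At lowest order in the intensity, the coupling is a ferromagnetic sum of permutations for either sign and any strength of the exchange. Pauli blocking can add antiferromagnetic couplings. Below a size-independent intensity, it leaves the ground state saturated and shifts each low-lying excitation energy by only a small fraction.

\end{document}
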